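\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\dimA}{\dim_{\mathrm A}}
\newcommand{\dimqA}{\dim_{\mathrm{qA}}}
\newcommand{\dimuB}{\overline{\dim}_{\mathrm B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Exact overlaps and non-autonomous self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study non-autonomous self-similar sets with arbitrary overlaps. For a subset of the line generated by finitely many iterated function systems, applied in any order, we prove a dichotomy: either the Assouad dimension is $1$, or the Hausdorff, packing and quasi-Assouad dimensions are given by symbolic formulas in which only exact overlaps are discounted. This follows from a theorem in $\R^d$: in the absence of approximate line segments, the number of distinct cylinders above a point grows subexponentially. We also show that the result is sharp in two senses. The Assouad dimension can take any value between the symbolic value and $1$, and the direct analogue of the exact overlaps conjecture fails for general non-autonomous systems.
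\end{abstract}

\maketitle

\section{Introduction}

Two theorems describe the effect of overlaps on a self-similar subset of the line. Fraser, Henderson, Olson and Robinson \cite{FHOR} proved that such a set either satisfies the weak separation condition or has Assouad dimension $1$. The exact overlaps conjecture, recently proved in \cite{KK,OpenAI} after the work of Hochman \cite{Hochman} and many others, says that only coincidences between cylinder maps can make the Hausdorff dimension smaller than expected.

Both proofs use the fact that a configuration of cylinders which occurs once occurs again at all later levels. This is lost when the iterated function system may change from one level to the next. The dimension theory of such non-autonomous systems has therefore rested on separation or transversality hypotheses.

In this paper we show that these hypotheses can be replaced by a property of the limit set itself. On the line, the property is that the Assouad dimension is less than $1$.

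\subsection{The setting}

For $n\in\N$, let $\Phi_n$ be a finite set of at least two similarities of $\R^d$. We write $r(S)$ for the ratio of a similarity $S$ and $DS$ for its linear part. Throughout, we assume that all ratios lie in a fixed interval $[a,b]\subset(0,1)$ and that some non-empty compact set is mapped into itself by all the maps. We call $(\Phi_n)_{n=1}^\infty$ a \emph{non-autonomous IFS}. Every large ball centred at the origin is invariant, so after rescaling we may assume that the closed balls $X=B(0,1)$ and $B(0,1/2)$ are both invariant.

For $n,m\geq0$, let
\[
\Phi(n,m)=\{f_1\circ\cdots\circ f_m: f_i\in\Phi_{n+i}\}.
\]
This is a set of maps, so a map with several factorizations is counted once. If no map in any $\Phi(n,m)$ has two factorizations, the system has \emph{no exact overlaps}. Put
\[
K_n=\bigcap_{m=1}^\infty\bigcup_{S\in\Phi(n,m)}S(X)\subset B(0,1/2).
\]
Then $K_n=\bigcup_{S\in\Phi(n,m)}S(K_{n+m})$, and $K=K_0$ is the \emph{non-autonomous self-similar set}. For $m\geq1$, define the similarity dimension $\theta(n,m)$ by
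\[
\sum_{S\in\Phi(n,m)}r(S)^{\theta(n,m)}=1.
\]

\subsection{Symbolic formulas and separation}

K\"aenm\"aki and Rutar \cite{KR} ask under which circumstances the dimensions of $K$ can be read off from the similarity dimensions. The expected formulas are
\begin{equation}\label{e:formulas}
\begin{aligned}
\dimH K&=\liminf_{m\to\infty}\theta(0,m),\\
\dimP K=\dimuB K&=\limsup_{m\to\infty}\theta(0,m),\\
\dimqA K&=\lim_{L\to\infty}\limsup_{m\to\infty}\max_{0\leq n\leq Lm}\theta(n,m),
\end{aligned}
\end{equation}
and the expected value of the Assouad dimension is
\[
\theta_{\mathrm A}=\limsup_{m\to\infty}\sup_{n\geq0}\theta(n,m).
\]
Here $\dimA K$ is the infimum of those $s$ for which
\[
N_r(K\cap B(x,R))\lesssim(R/r)^s\qquad\text{for all }x\in K\text{ and }0<r\leq R\leq1,
\]
where $N_r$ is the covering number by balls of radius $r$. The quasi-Assouad dimension $\dimqA K$ of L\"u and Xi \cite{LX} is obtained by restricting to $r\leq R^{1+\kappa}$ and then letting $\kappa\to0$.

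Under the open set condition, formulas of this kind are well studied; see \cite{HRWW,RU,MX}. In \cite{KR}, the equality $\dimA K=\theta_{\mathrm A}$ is proved under the bounded neighbourhood condition, which requires that each $r$-ball meets a bounded number of cylinders of size about $r$. That paper also raises the question of when the inequality $\dimA K\geq\theta_{\mathrm A}$ persists.

For systems with overlaps, Cao, Deng and Li \cite{CDL} work under a weak separation condition, and Nakajima \cite{Nakajima} treats almost every member of a transversal family. Under exponential separation one can apply Shmerkin's theorem on $L^q$ dimensions \cite{Shmerkin}, as is done by Kong, Li, Ma and Simon \cite{KLMS}. Each of these hypotheses controls how cylinders accumulate.

\subsection{Assouad dimension and overlap counts}

Our first result has no hypothesis on the maps, or on the order in which the systems are applied.

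\begin{itheorem}\label{t:A}
Let $K\subset\R$ be the limit set of a non-autonomous IFS in which only finitely many different systems $\Phi_n$ occur. Then either $\dimA K=1$, or all the formulas \eqref{e:formulas} hold. In either case,
\[
\dimA K\geq\min\{1,\theta_{\mathrm A}\}.
\]
\end{itheorem}

Thus, when $\dimA K<1$, exact overlaps are the only cause of dimension drop. Theorem~\ref{t:A} is a special case of a result which holds in every dimension and allows infinitely many different systems.

\begin{definition}
A set $K\subset\R^d$ is \emph{segment-free} if there is an $\eta\in(0,1]$ such that every line segment of length $\ell>0$ contains a point at distance at least $\eta\ell$ from $K$.
\end{definition}

If $K$ is not segment-free, then for every small $\eta>0$ some ball of radius $3\ell$ contains $\gtrsim1/\eta$ points of $K$ which are $\eta\ell$-separated. Hence $\dimA K<1$ implies that $K$ is segment-free.

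For an affine map $V$, write $\|V\|=\sup_{x\in X}|V(x)|$.

\begin{definition}
A non-autonomous IFS is \emph{discrete} if for every $m\in\N$,
\[
\delta(m)=\inf\{\|S-S'\|: n\geq0,\ S,S'\in\Phi(n,m),\ S\neq S'\}>0.
\]
It is \emph{non-degenerate} if at least one of the following holds:
\begin{enumerate}
\item[(a)] the maps in $\Phi(n,m)$ have at most $e^{o(m)}$ different linear parts, uniformly in $n$;
\item[(b)] there is a $w\in(0,1]$ such that the orthogonal projection of every $K_n$ to every line has diameter at least $w$.
\end{enumerate}
\end{definition}

Discreteness permits exact overlaps and imposes no rate on $\delta(m)$. It is automatic when only finitely many systems occur. If in addition $d\leq2$, then (a) is automatic as well. Indeed, a linear part then has the form $z\mapsto\zeta z$ or $z\mapsto\zeta\bar z$, where $\zeta$ is a product of $m$ numbers from a fixed finite set. Alternative (b) places no restriction on the rotations.

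We measure overlaps by
\[
M(m)=\sup_{n\geq0}\,\sup_{x\in\R^d}\#\{S\in\Phi(n,m): x\in S(X)\}.
\]

\begin{itheorem}\label{t:B}
Let $(\Phi_n)_{n=1}^\infty$ be a discrete and non-degenerate non-autonomous IFS on $\R^d$ whose limit set $K$ is segment-free. Then
\begin{equation}\label{e:subexp}
\lim_{m\to\infty}\frac{\log M(m)}{m}=0.
\end{equation}
Consequently, the formulas \eqref{e:formulas} hold and $\dimA K\geq\theta_{\mathrm A}$.
\end{itheorem}

Property \eqref{e:subexp} is a non-autonomous form of Feng's asymptotically weak separation condition \cite{Feng}. Its proof has three steps.
\begin{enumerate}
\item Replacing a block of a coding by another block moves the coded point. If many disjoint blocks each move it by about the same distance, then $K$ contains an approximate segment.
\item If a point lies in exponentially many cylinders, then it has a coding in which an average block of length $m$ can move it at $\gtrsim m$ different scales. One coding works for several values of $m$ at once.
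\item Each value of $m$ therefore supplies a fixed positive number of blocks per scale, on average. Blocks of very different lengths acting at the same scale are disjoint, so many values of $m$ together contradict (1).
\end{enumerate}
The idea in (1) comes from \cite{FHOR}. Summing over a rapidly increasing sequence of block lengths, as in (3), is the idea behind the variance summation used for the exact overlaps conjecture in \cite{KK}; see also \cite{OpenAI}. In that argument the blocks are independent and identically distributed. Our contribution is to run it along a single coding of an arbitrary point, with no measure, no recurrence and no inverse theorem for entropy.

\subsection{Sharpness of the results}

By analogy with the autonomous case, one might expect equality $\dimA K=\theta_{\mathrm A}$ whenever $\dimA K<1$. One might also expect the Hausdorff dimension formula to hold for every discrete system on the line with $\theta_{\mathrm A}<1$. Both statements are false.

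\begin{itheorem}\label{t:C}
Let $s_0=\log2/\log3$. Each of the following can be achieved by non-autonomous IFSs on $[0,1]$ which have two maps of ratio $1/3$ at each level and no exact overlaps, so that $\theta(n,m)=s_0$ for all $n$ and $m$.
\begin{enumerate}
\item[(i)] Only two fixed systems occur, and $\dimA K$ is any prescribed number in $[s_0,1]$.
\item[(ii)] The IFS is discrete, and $\dimuB K$ is arbitrarily small.
\end{enumerate}
\end{itheorem}

If $s_0<\dimA K<1$ in (i), then the bounded neighbourhood condition fails by \cite[Theorem~A]{KR}, while Theorem~\ref{t:A} still gives \eqref{e:formulas}. Part (ii) shows that segment-freeness cannot be removed from Theorem~\ref{t:B}. Nor can discreteness: for $\Phi_n=\{x/3,(x+2^{-n})/3\}$ we have $\theta\equiv s_0$, but $K$ is a Cantor set with ratio $1/6$.

\begin{remark}
For an autonomous system on the line, $\dimA K<1$ already forces weak separation by \cite{FHOR}, so our results do not contain the exact overlaps theorem. We also leave open whether \eqref{e:formulas} can fail on the line when $\theta_{\mathrm A}<1=\dimA K$ and only finitely many systems occur. The example in (ii) uses infinitely many.
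\end{remark}

\section{Overlap counts of segment-free sets}

In this section we prove \eqref{e:subexp}, and we assume the hypotheses of Theorem~\ref{t:B} throughout. Since $K$ contains a similar copy of $K_n$, these hypotheses hold with the same constants for every shifted sequence $(\Phi_{n+k})_{k=1}^\infty$. All the constants below are therefore valid for every shift.

The maps lie in a bounded subset of a finite-dimensional space and $\delta(1)>0$. Hence there is a constant $C_0\geq2$ with $\#\Phi(n,m)\leq C_0^m$ for all $n$ and $m$.

\subsection{Substituting blocks}

A \emph{word} is a sequence $(f_1,\ldots,f_N)$ with $f_k\in\Phi_k$, and we write $F_q=f_1\circ\cdots\circ f_q$. A \emph{block} is an interval of integers $I=(p,q]\subset(0,N]$, and $g_I=f_{p+1}\circ\cdots\circ f_q$. Given $\gamma>0$, a \emph{substitute} for $I$ is a map $h\in\Phi(p,q-p)$ with
\[
\|Dh-Dg_I\|\leq\gamma\,r(g_I).
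\]
Its \emph{displacement} at a point $z\in X$ is the vector
\[
F_p\circ h\circ f_{q+1}\circ\cdots\circ f_N(z)-F_N(z).
\]
The next lemma is the only place where we use that $K$ is segment-free.

\begin{lemma}\label{l:stack}
There are $\gamma\in(0,1/2)$ and $J\in\N$, depending only on $\eta$ and $d$, with the following property. Fix a word of length $N$, a point $z\in X$, and $\rho>0$ with $\rho\geq r(F_N)\dist(z,K_N)$. Suppose that each block in a pairwise disjoint family has a substitute whose displacement at $z$ has length in $[\rho,16\rho]$. Then the family has at most $J$ members.
\end{lemma}

\begin{proof}
Let $k=\lceil10/\eta\rceil$, and choose $\gamma$ with $(1+\gamma)^k\leq1+\eta/8$. The ball $B(0,16\rho)$ can be covered by $O_{\eta,d}(1)$ sets of diameter $\eta\rho/4$. So if $J$ is large and the family has more than $J$ members, we can find $k$ of its blocks whose displacements $v_1,\ldots,v_k$ lie within $\eta|v|/4$ of $v=v_1$. We list these blocks $(p_i,q_i]$ from left to right.

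Let $S_i\in\Phi(0,N)$ be obtained from $F_N$ by making the substitutions in the first $i$ of these blocks, and put $x_i=S_i(z)$. The compositions defining $S_{i-1}$ and $S_i$ differ only in the $i$th block, and both agree with the original word to the right of that block. Therefore
\[
x_i-x_{i-1}=A'A^{-1}v_i,
\]
where $A=DF_{p_i}$ and $A'$ is the same product with $i-1$ blocks substituted. Expanding the product gives
\[
\|A'-A\|\leq\bigl((1+\gamma)^k-1\bigr)\|A\|\leq\eta\|A\|/8.
\]
Since $\|A^{-1}\|=\|A\|^{-1}$ and $|v_i|\leq2|v|$, we obtain $|x_i-x_{i-1}-v|\leq\eta|v|/2$. Thus
\[
|x_i-(x_0+iv)|\leq k\eta|v|/2\qquad\text{for }0\leq i\leq k.
\]
Moreover, $S_i(K_N)\subset K$ and $r(S_i)\leq2r(F_N)$, so $\dist(x_i,K)\leq2\rho\leq2|v|$. It follows that every point of the segment $[x_0,x_0+kv]$ is within
\[
\bigl(\tfrac12+\tfrac12k\eta+2\bigr)|v|<\eta k|v|
\]
of $K$. This contradicts the choice of $\eta$.
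\end{proof}

We fix $\gamma$ and $J$ for the rest of the section.

\subsection{Counting scales}

For a finite set $Y\subset\R^d$ and $y\in Y$, let
\[
\Lambda(y,Y)=\{t\in\mathbb Z: 2^{-t}<|y-y'|\leq2^{1-t}\text{ for some }y'\in Y\}.
\]
The following metric version of Kraft's inequality says that most points of a large set have neighbours at many scales. It does not depend on how close together the points are, and this is why we need no rate for $\delta(m)$.

\begin{lemma}\label{l:kraft}
There is a constant $C_1\geq2$, depending only on $d$, such that every finite $Y\subset\R^d$ satisfies
\[
\sum_{y\in Y}C_1^{-\#\Lambda(y,Y)}\leq1.
\]
\end{lemma}

\begin{proof}
Choose $C_1$ so that every set of diameter $\rho$ can be partitioned into at most $C_1$ parts of diameter at most $\rho/4$. We use induction on $\#Y$, the case $\#Y\leq1$ being trivial.

Partition $Y$ in this way with $\rho=\diam Y$, and let $y$ lie in the part $Y'$. Some point of $Y$ is at distance at least $\rho/2$ from $y$, and the corresponding integer $t$ does not belong to $\Lambda(y,Y')$. Thus $\#\Lambda(y,Y)\geq\#\Lambda(y,Y')+1$. By induction, each part contributes at most $1/C_1$ to the sum.
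\end{proof}

For each $m$, we divide the linear similarities with ratio in $[a^m,1]$ into \emph{classes}. In case (a) of non-degeneracy, the classes are singletons. Otherwise, using compactness of the orthogonal group, we take $O(m)$ classes such that $\|A-A'\|\leq\gamma\|A'\|$ whenever $A$ and $A'$ lie in the same class. In both cases, the linear parts of the maps in $\Phi(p,m)$ lie in at most $P(m)=e^{o(m)}$ classes, uniformly in $p$.

Now let $x\in\R^d$, and consider a word with $x\in F_N(X)$. Put $y_q=F_q^{-1}(x)\in X$. A \emph{rival} for the block $I=(p,q]$ is a map $h\in\Phi(p,q-p)$ such that $y_p\in h(X)$ and $Dh$ is in the class of $Dg_I$. Every rival is a substitute, and $g_I$ is a rival. The set of \emph{lags} of $I$ is
\[
\Lambda(I)=\Lambda\bigl(y_q,\{h^{-1}(y_p): h\text{ is a rival for }I\}\bigr).
\]
Given $B\in\N$, we say that $I$ is \emph{$B$-pinned} if some rival $h\neq g_I$ satisfies
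\[
|h^{-1}(y_p)-y_q|\leq2^{-B}.
\]
If $I$ is not $B$-pinned, then $\Lambda(I)\subset\{0,\ldots,B\}$.

When $m$ divides $N$, the \emph{$m$-blocks} are the intervals $((i-1)m,im]$ with $1\leq i\leq N/m$. The \emph{cost} of an $m$-block $I$ is $m$ if $I$ is $B$-pinned, and $\#\Lambda(I)$ otherwise. The \emph{$(m,B)$-cost} of the word is the sum of the costs of its $m$-blocks. Let $C=\max\{C_0,C_1\}$.

\begin{lemma}\label{l:cost}
Fix $x$, $m$, $B$, a multiple $N$ of $m$, and $\kappa>0$. The words with $x\in F_N(X)$ and $(m,B)$-cost less than $\kappa N$ give rise to at most
\[
C^{\kappa N}(P(m)+1)^{N/m}
\]
different maps $F_N$.
\end{lemma}

\begin{proof}
The cost of $I=(p,p+m]$ depends only on $p$, $y_p$ and $g=g_I$. Fix $p$ and $y_p$, and denote the cost by $c(g)$. We claim that
\begin{equation}\label{e:one-block}
\sum_{g\in\Phi(p,m):\ y_p\in g(X)}C^{-c(g)}\leq P(m)+1.
\end{equation}
The choices of $g$ for which the block is pinned contribute at most $C_0^mC^{-m}\leq1$. The remaining choices in a given class have distinct points $g^{-1}(y_p)$, so by Lemma~\ref{l:kraft} they contribute at most $1$. This proves \eqref{e:one-block}.

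The point $y_p$ is determined by the block maps to the left of $I$. Apply \eqref{e:one-block} repeatedly, starting with the last block. This shows that the sum of $C^{-\mathrm{cost}}$ over all sequences of block maps with $x\in F_N(X)$ is at most $(P(m)+1)^{N/m}$. The lemma follows, since such a sequence determines $F_N$.
\end{proof}

\subsection{Pinned blocks}

On a pinned block, two different maps nearly agree at $y_q$. Their linear parts must then differ, and this becomes visible if we move the point. The resulting displacements have comparable lengths for all the pinned blocks in a long window, so Lemma~\ref{l:stack} bounds their number.

\begin{lemma}\label{l:pinned}
For every $m\in\N$ and $\varepsilon>0$, there are a multiple $\ell$ of $m$ and a number $B\in\N$ such that the following holds. If $\ell$ divides $N$, then for every word and every $x\in F_N(X)$, at most $\varepsilon N/m$ of the $m$-blocks are $B$-pinned.
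\end{lemma}

\begin{proof}
Let $\delta=\min\{1,\delta(m)\}$, and suppose that $2^{-B}\leq\delta/2$. Let $I=(p,q]$ be a $B$-pinned $m$-block, let $h$ be a rival as in the definition, and put $V=h-g_I$. Then
\[
|V(y_q)|=|h(y_q)-y_p|\leq2^{-B}
\qquad\text{and}\qquad
\delta\leq\|V\|\leq|V(y_q)|+2\|DV\|.
\]
Hence $\delta/4\leq\|DV\|\leq1$, where the upper bound holds because $h$ is a substitute. In case (a) we have $DV=0$, so there are no pinned blocks and we are done.

Now assume (b). For each $u$, fix a $(w/4)$-dense subset $Z_u$ of $K_u$ with $\#Z_u=O_{w,d}(1)$. For every linear map $A$ and every $y\in X$, there is a $z\in Z_u$ with
\begin{equation}\label{e:probe}
|A(z-y)|\geq w\|A\|/4.
\end{equation}
Indeed, there is a unit vector $e$ with $|Av|\geq\|A\|\,|\langle v,e\rangle|$ for all $v$, and by (b) some $z'\in K_u$ satisfies $|\langle z'-y,e\rangle|\geq w/2$.

Let $\ell$ be a multiple of $m$, to be specified, and choose $B$ with $2^{-B}\leq w\delta a^\ell/32$. Consider a window $(u-\ell,u]\subset(0,N]$ with $\ell\mid u$, and a pinned $m$-block $I=(p,q]$ inside it. The map $G=f_{q+1}\circ\cdots\circ f_u$ satisfies $G(y_u)=y_q$ and $r(G)\geq a^\ell$, and
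\[
V(G(z))=V(y_q)+DV\,DG\,(z-y_u).
\]
Applying \eqref{e:probe} with $A=DV\,DG$, we find $z\in Z_u$ such that
\[
w\delta\,r(G)/32\leq|V(G(z))|\leq3r(G).
\]
For the word $(f_1,\ldots,f_u)$, the displacement of $h$ at $z$ has length $r(F_p)|V(G(z))|$. Since $r(F_p)r(G)=r(F_u)/r(g_I)$, this length lies in
\[
\bigl[w\delta\,r(F_u)/32,\ 3a^{-m}r(F_u)\bigr].
\]
This interval does not depend on $I$, and the ratio of its endpoints does not depend on $\ell$, $B$ or $u$.

Cover the interval by intervals of the form $[\rho,16\rho]$, and apply Lemma~\ref{l:stack} to each of them and each $z\in Z_u$. The lemma applies because $\dist(z,K_u)=0$. We conclude that the window contains at most $E$ pinned $m$-blocks, where $E$ is independent of $\ell$, $B$, $u$, $x$ and the word. It suffices to take $\ell\geq Em/\varepsilon$.
\end{proof}

\subsection{Proof of subexponential growth}

\begin{proposition}\label{p:subexp}
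Under the hypotheses of Theorem~\ref{t:B}, we have $\log M(m)=o(m)$.
\end{proposition}

\begin{proof}
If $x\in S\circ S'(X)$, then $x\in S(X)$ and $S^{-1}(x)\in S'(X)$. Thus $M$ is submultiplicative, and
\[
\alpha=\lim_{m\to\infty}\frac{\log M(m)}m=\inf_{m\in\N}\frac{\log M(m)}m.
\]
Suppose that $\alpha>0$. Put $\kappa=\alpha/(2\log C)$ and $\chi=\log_2(1/a)$, and fix an integer
\begin{equation}\label{e:L}
L>4J(\chi+1)/\kappa.
\end{equation}

We first choose block lengths $m_1<\cdots<m_L$. Take $m_1\geq12/\kappa$ so large that $P(m)+1\leq e^{\alpha m/4}$ for all $m\geq m_1$. Given $m_i$, let $\ell_i$ and $B_i$ be provided by Lemma~\ref{l:pinned} with $\varepsilon=\kappa/3$, and take $m_{i+1}>m_i$ with
\begin{equation}\label{e:lacunary}
\kappa m_{i+1}/4>B_i+\chi m_i+1.
\end{equation}

Next we choose a word. Let $N$ be a large common multiple of $\ell_1,\ldots,\ell_L$. Since $M(N)\geq e^{\alpha N}$, after shifting the sequence we may assume that some point $x$ lies in $S(X)$ for at least $e^{\alpha N}$ maps $S\in\Phi(0,N)$. By Lemma~\ref{l:cost}, at most $Le^{3\alpha N/4}$ of these maps come from a word whose $(m_i,B_i)$-cost is less than $\kappa N$ for some $i$. For large $N$, there is therefore a word with $x\in F_N(X)$ whose $(m_i,B_i)$-cost is at least $\kappa N$ for every $i$. We fix this word.

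Let $R_q=\lfloor\log_2(1/r(F_q))\rfloor$. This sequence is non-decreasing, $R_N\leq\chi N$, and for $p<q$,
\begin{equation}\label{e:R}
(q-p)\log_2(1/b)-1\leq R_q-R_p\leq\chi(q-p)+1.
\end{equation}
A \emph{move of level $i$} is a pair $(I,t)$, where $I=(p,q]$ is an $m_i$-block which is not $B_i$-pinned, and $t\in\Lambda(I)$ satisfies
\[
t\geq\kappa m_i/4\qquad\text{and}\qquad R_q+t\leq R_N-3.
\]
We call $T=R_q+t$ the \emph{scale} of the move. We count the moves in two ways.

\emph{Each level has at least $\kappa N/4$ moves.} The $(m_i,B_i)$-cost is at least $\kappa N$. Pinned blocks account for at most $\kappa N/3$ of it. Lags $t<\kappa m_i/4$ account for at most
\[
(\kappa m_i/4+1)N/m_i\leq\kappa N/3.
\]
Unpinned blocks have $0\leq t\leq B_i$, so by \eqref{e:R} the number of pairs with $R_q+t>R_N-3$ is bounded independently of $N$. The claim follows for large $N$.

\emph{Each scale has at most $J$ moves.} Fix $0\leq T\leq R_N-3$, and put $\rho=2^{-T-2}$. Then
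\[
\rho\geq2r(F_N)\geq r(F_N)\dist(y_N,K_N).
\]
A move $(I,t)$ of scale $T$ comes with a rival $h$ satisfying $2^{-t}<|h^{-1}(y_p)-y_q|\leq2^{1-t}$. The displacement of $h$ at $y_N$ has length
\[
r(F_p)\,|h(y_q)-y_p|=r(F_p)\,r(h)\,|y_q-h^{-1}(y_p)|.
\]
Since $\frac12r(F_q)\leq r(F_p)r(h)\leq\frac32r(F_q)$, this length lies in $[\rho,16\rho]$.

By Lemma~\ref{l:stack}, it remains to check that different moves of scale $T$ have disjoint blocks. For moves of the same level this is clear, since $I$ and $T$ determine $t$. Suppose that $((p,q],t)$ has level $i$ and $((p',q'],t')$ has level $i'>i$. Then \eqref{e:lacunary} and \eqref{e:R} give
\[
R_{q'}=T-t'<T-B_i-\chi m_i-1\leq R_q-\chi m_i-1\leq R_p,
\]
so $q'<p$, as required.

There are at most $(\chi+1)N$ scales. The two counts yield $L\kappa N/4\leq J(\chi+1)N$, which contradicts \eqref{e:L}.
\end{proof}

\section{Dimensions of non-autonomous self-similar sets}

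In this section we assume only \eqref{e:subexp}, and deduce the dimension formulas by standard covering arguments.

\subsection{Covering numbers}

For $s\geq0$, write $Z_s(n,m)=\sum_{S\in\Phi(n,m)}r(S)^s$. Since $r(S)\leq b^m$ for $S\in\Phi(n,m)$,
\begin{equation}\label{e:Z}
\begin{aligned}
Z_s(n,m)&\geq b^{-\varepsilon m}&&\text{if }\theta(n,m)\geq s+\varepsilon,\\
Z_s(n,m)&\leq b^{\varepsilon m}&&\text{if }\theta(n,m)\leq s-\varepsilon.
\end{aligned}
\end{equation}
Also, since $K_{n+m}\subset B(0,1/2)$, every $S\in\Phi(n,m)$ has the following property:
\begin{equation}\label{e:ball}
\text{if }r(S)\geq2r\text{ and }S(K_{n+m})\cap B(x,r)\neq\varnothing,\text{ then }x\in S(X).
\end{equation}

\begin{lemma}\label{l:cover}
Let $s\geq0$ and $\varepsilon>0$.
\begin{enumerate}
\item[(i)] For all $n\geq0$ and $0<\rho\leq1$,
\[
N_\rho(K_n)\leq(a\rho)^{-s}\sum_{m\geq1:\ a^m\leq\rho}Z_s(n,m).
\]
\item[(ii)] If $m$ is large in terms of $s$ and $\varepsilon$, and $\theta(n,m)\geq s+\varepsilon$, then $N_\rho(K_n)\geq\rho^{-s}$ for some $0<\rho\leq b^m$.
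\end{enumerate}
\end{lemma}

\begin{proof}
For (i), stop each coding at the first $m\geq1$ for which the ratio is at most $\rho$. The resulting maps have ratio at least $a\rho$, and their images of $X$ cover $K_n$.

For (ii), divide $\Phi(n,m)$ into $O(m)$ groups, in each of which the ratios lie in an interval $[2\rho,4\rho]$ with $\rho\leq b^m$. By \eqref{e:Z}, some group has $\gtrsim m^{-1}b^{-\varepsilon m}(4\rho)^{-s}$ members. By \eqref{e:ball}, a ball of radius $\rho$ meets $S(K_{n+m})$ for at most $M(m)$ of them. The claim now follows from \eqref{e:subexp}.
\end{proof}

\subsection{Proof of the dimension formulas}

\begin{proposition}\label{p:formulas}
If \eqref{e:subexp} holds, then the formulas \eqref{e:formulas} hold and $\dimA K\geq\theta_{\mathrm A}$.
\end{proposition}

\begin{proof}
\emph{Hausdorff dimension.} If $s>\liminf_m\theta(0,m)$, then $Z_s(0,m)\to0$ along a subsequence, so $\dimH K\leq s$.

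Conversely, let $0\leq s<\liminf_m\theta(0,m)$. Then $Z_s(0,m)\gtrsim e^{2\varepsilon m}$ for some $\varepsilon>0$. Fix $\ell$ with $M(\ell)\leq e^{\varepsilon\ell}$. Choose maps $g_k\in\Phi((k-1)\ell,\ell)$ independently, with probabilities proportional to $r(g_k)^s$, and let $\mu$ be the distribution of the point of $K$ which they code.

The product of the first $k$ normalizing constants is at least $Z_s(0,k\ell)$. A sequence $(g_1,\ldots,g_k)$ therefore has probability
\[
\lesssim r(g_1\circ\cdots\circ g_k)^se^{-2\varepsilon k\ell}.
\]
Suppose that the coded point lies in $B(x,r)$, where $r\leq1/2$, and let $k\geq0$ be the last index with $r(g_1\circ\cdots\circ g_k)\geq2r$. This ratio is less than $2ra^{-\ell}$, and $x\in g_1\circ\cdots\circ g_k(X)$ by \eqref{e:ball}. At most $M(\ell)^k$ sequences of length $k$ have the latter property. Hence
\[
\mu(B(x,r))\lesssim\sum_{k\geq0}r^se^{-\varepsilon k\ell}\lesssim r^s,
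\]
and $\dimH K\geq s$ by the mass distribution principle.

\emph{Box and packing dimensions.} The formula for $\dimuB K$ follows from \eqref{e:Z} and Lemma~\ref{l:cover} with $n=0$. Since $K$ is a finite union of similar copies of $K_n$, we have $\dimuB K_n=\dimuB K$ for every $n$. Every non-empty relatively open subset of $K$ contains a similar copy of some $K_n$, so it has the same upper box dimension as $K$. By the Baire category theorem, $\dimP K=\dimuB K$; see \cite[Chapter~3]{Falconer}.

\emph{Lower bounds for the Assouad and quasi-Assouad dimensions.} Suppose that $\theta(n,m)\geq s+\varepsilon$ for pairs $(n,m)$ with $m$ arbitrarily large. For such a pair, take $\rho$ from Lemma~\ref{l:cover}(ii), any $S\in\Phi(0,n)$, and any $x\in S(K_n)$. With $R=r(S)$, we have
\[
N_{\rho R}(K\cap B(x,R))\geq N_\rho(K_n)\geq\rho^{-s}.
\]
Since $\rho\leq b^m$, this gives $\dimA K\geq s$. If the pairs also satisfy $n\leq Lm$, then $R\geq a^{Lm}$, so $\rho\leq R^\kappa$ with $\kappa=\log b/(L\log a)$. In that case $\dimqA K\geq s$.

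\emph{Upper bound for the quasi-Assouad dimension.} Let $s$ exceed the value claimed in \eqref{e:formulas}, let $\kappa,\varepsilon>0$, and let $r\leq R^{1+\kappa}$. Stop each coding of a point of $K\cap B(x,R)$ at the last time its ratio is at least $2R$, or at time $0$ if $R>1/2$. By \eqref{e:ball}, this covers $K\cap B(x,R)$ by sets $S(K_n)$ with
\[
S\in\Phi(0,n),\qquad R\leq r(S)\leq2R/a,\qquad x\in S(X).
\]
The number of these sets is at most
\[
\sum_{n:\ b^n\geq R}M(n)\lesssim R^{-\kappa\varepsilon}\leq(R/r)^\varepsilon.
\]
Apply Lemma~\ref{l:cover}(i) to each of them with $\rho=r/r(S)\leq R^\kappa$. The indices which occur satisfy $a^m\leq R^\kappa\leq b^{\kappa n}$, so $n\leq Lm$ with $L=\log a/(\kappa\log b)$. By \eqref{e:Z} and the choice of $s$, the sum of $Z_s(n,m)$ over these $m$ is bounded uniformly in $n$. Hence
\[
N_r(K\cap B(x,R))\lesssim(R/r)^{s+\varepsilon},
\]
as required.
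\end{proof}

Propositions~\ref{p:subexp} and~\ref{p:formulas} prove Theorem~\ref{t:B}. In the setting of Theorem~\ref{t:A}, the system is discrete and satisfies (a). If $\dimA K<1$, then $K$ is also segment-free, so Theorem~\ref{t:A} follows.

\section{Examples with exceptional dimensions}

We now prove Theorem~\ref{t:C}. In both examples, $\Phi_k=\{x/3,(x+u_k)/3\}$ for some $u_k\in(0,1]$, so that
\[
K=\Bigl\{\sum_{k=1}^\infty\omega_ku_k3^{-k}:\omega_k\in\{0,1\}\Bigr\}.
\]
Two different words of length $m$ starting after level $n$ give maps which differ by the constant
\begin{equation}\label{e:difference}
\sum_{i=1}^mc_iu_{n+i}3^{-i},\qquad\text{where }0\neq(c_i)_{i=1}^m\in\{-1,0,1\}^m.
\end{equation}

\subsection{Intermediate values of the Assouad dimension}

In the first example, near-overlaps at widely separated levels are timed to become visible in the same short range of scales.

\begin{example}
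Let $\tau=\sum_{l\geq1}3^{-10^l}$. Given a set $Q\subset\N$, put $u_k=\tau$ for $k\in Q$ and $u_k=1$ otherwise. The number $\tau$ is irrational, and a non-empty signed sum of distinct powers of $3$ is non-zero. Thus \eqref{e:difference} never vanishes, and there are no exact overlaps.

Fix $\sigma\in[0,1]$. We construct $Q$ such that
\[
\dimA K=t,\qquad\text{where }t=\sigma+(1-\sigma)s_0.
\]
For $\sigma=0$ we take $Q=\varnothing$, so assume that $\sigma>0$. Let
\[
E=\{k\in\N:\lfloor\sigma k\rfloor>\lfloor\sigma(k-1)\rfloor\}
\qquad\text{and}\qquad E_j=E\cap[1,j].
\]
Any $L$ consecutive positive integers contain $\sigma L+O(1)$ elements of $E$. For $j\in\N$ and $k\in E_j$, choose integers $e_j$ and $e_{j,k}$, all distinct, such that $e_j>j$ and $e_j>e_{j,k}>j$. Set
\[
T_j=2\cdot10^{e_j},\qquad p_{j,k}=T_j-10^{e_{j,k}}+k,\qquad Q=\{p_{j,k}: j\in\N,\ k\in E_j\}.
\]
The \emph{marks} of $p\in Q$ are the integers $p,\ p+10,\ p+10^2,\ldots$. We call $T_j+k$ the \emph{principal} mark of $p_{j,k}$.

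We claim that marks of two different elements $p_{j,k}$ and $p_{j',k'}$ are at distance at least $10^{\max\{j,j'\}}$, unless $j=j'$ and both marks are principal. Their difference has the form $k-k'+\sum_i\beta_i10^i$ with integers $|\beta_i|\leq3$. If $j\neq j'$, then $\beta_{e_j}$ and $\beta_{e_{j'}}$ are non-zero. If $j=j'$ and, say, the mark of $p_{j,k}$ is not principal, then $\beta_{e_{j,k}}\neq0$. In either case the sum has absolute value at least $\frac23\cdot10^{\max\{j,j'\}+1}$, which proves the claim. In particular, all marks are distinct.

For the upper bound, consider $L\geq2$ consecutive integers. There are $O(\log^2L)$ elements $p_{j,k}$ with $10^j\leq L$, and each has $O(\log L)$ marks among these integers. By the claim, the other marks among them either all belong to one element of $Q$, or are all principal with the same $j$. The total number of marks is thus at most $\sigma L+O(\log^3L)$.

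Expanding $\tau$, we see that each point of $K$ has a ternary expansion in which the digit $2$ occurs only at marks. Therefore
\[
N_{3^{-n-L}}\bigl(K\cap B(x,3^{-n})\bigr)\lesssim2^L(3/2)^{\sigma L+O(\log^3L)}=3^{tL+o(L)}
\]
uniformly in $x$ and $n$. This shows that $\dimA K\leq t$.

For the lower bound, let $j$ be large. For $p=p_{j,k}$ we have
\[
\tau3^{-p}=\sum_{1\leq l<e_{j,k}}3^{-p-10^l}+3^{-T_j-k}+O\bigl(3^{-T_j-10^j}\bigr).
\]
The positions $p+10^l$ in this sum are less than $T_j$, lie outside $Q$, and are distinct as $k$ and $l$ vary. The positions $T_j+1,\ldots,T_j+j$ also lie outside $Q$, by the claim.

For each $k\in E_j$, set $\omega=1$ either at $p_{j,k}$ or at all the positions in the corresponding sum. Choose $\omega$ freely at $T_j+1,\ldots,T_j+j$, and set it to $0$ elsewhere. For a number $x_j$ independent of these choices, we obtain points of $K$ of the form
\[
x_j+3^{-T_j}\Bigl(\sum_{k=1}^jd_k3^{-k}+O\bigl(j3^{-10^j}\bigr)\Bigr),
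\]
with arbitrary digits $d_k\in\{0,1,2\}$ for $k\in E_j$ and $d_k\in\{0,1\}$ for $k\notin E_j$. These are $\gtrsim3^{tj}$ points which are $\frac12\cdot3^{-T_j-j}$-separated and lie in an interval of length $2\cdot3^{-T_j}$. Hence $\dimA K\geq t$, which proves Theorem~\ref{t:C}(i).
\end{example}

\subsection{Dimension drop without exact overlaps}

The proof of Proposition~\ref{p:subexp} shows that exponential overlap produces many moves per scale on average. In the second example, these moves are crowded into a small proportion of the scales. They then create approximate segments, but contribute little to the box dimension.

\begin{example}
Let $0<\varepsilon<s_0$ and $n_0=1$. Inductively choose a multiple $n_j>n_{j-1}$ of $n_{j-1}$ so large that
\[
H_j=n_j2^{n_{j-1}}\qquad\text{satisfies}\qquad H_j+1\leq3^{\varepsilon2^{-j}n_j}.
\]
Let $[k]_j\in\{0,\ldots,n_j-1\}$ be the residue of $k$ modulo $n_j$, and define
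\[
w_j(k)=2^{[k]_{j-1}}\,3^{k-n_j\lceil k/n_j\rceil}.
\]
The function $w_j$ has period $n_j$ and takes rational values in $(0,H_j]$. We set
\[
u_k=\sum_{j=1}^\infty\tau_jw_j(k),
\]
where the numbers $\tau_j>0$ are chosen below and satisfy $\tau_jH_j\leq2^{-j}$. In particular, $u_k\in(0,1]$.

We first bound the dimension. Grouping terms according to the value of $\lceil k/n_j\rceil$, we can write each point of $K$ as
\[
\sum_{j=1}^\infty\tau_j\sum_{i=1}^\infty h_{j,i}3^{-in_j}\qquad\text{with integers }0\leq h_{j,i}\leq H_j.
\]
Given $T\in\N$, the terms with $in_j>T$ add up to at most $3^{-T}$. The number of possible choices for the other coefficients is at most
\[
\prod_{j=1}^\infty(H_j+1)^{\lfloor T/n_j\rfloor}\leq3^{\varepsilon T}.
\]
Thus $\dimuB K\leq\varepsilon$.

It remains to choose the $\tau_j$. Fix $l\geq1$, and let $m\leq n_{l-1}$. The difference \eqref{e:difference} equals $\sum_j\tau_jq_j$, where
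\[
q_j=\sum_{i=1}^mc_iw_j(n+i)3^{-i}\in\mathbb Q\qquad\text{and}\qquad|q_j|\leq H_j.
\]
For $1\leq i\leq m$, the residues $[n+i]_{l-1}$ are distinct, and $\lceil(n+i)/n_l\rceil$ takes at most two consecutive values. Hence $q_l$ is a power of $3$ multiplied by $\beta+\beta'3^{-n_l}$, where $\beta$ and $\beta'$ are signed sums of distinct powers of $2$, and at least one of these sums is non-empty. So $(\beta,\beta')\neq(0,0)$. Since $|\beta'|<2^{n_{l-1}}<3^{n_l}$, it follows that $q_l\neq0$.

If $\tau_1,\ldots,\tau_l$ are linearly independent over $\mathbb Q$, then $\sum_{j\leq l}\tau_jq_j\neq0$. By periodicity, this sum takes only finitely many values as $n$, $m\leq n_{l-1}$ and $(c_i)$ vary. Let $2\delta_l>0$ be the least of their absolute values; it depends only on $\tau_1,\ldots,\tau_l$.

We now choose the $\tau_j$ one at a time, linearly independent over $\mathbb Q$, with
\[
0<\tau_jH_j\leq2^{-j}\min\{1,\delta_1,\ldots,\delta_{j-1}\}.
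\]
Then $|\sum_{j>l}\tau_jq_j|\leq\delta_l$. Consequently, \eqref{e:difference} has absolute value at least $\delta_l$ for all $n\geq0$ and $m\leq n_{l-1}$. Since $n_{l-1}\to\infty$, the system is discrete and has no exact overlaps. This proves Theorem~\ref{t:C}(ii). Note that $\dimA K=1$ by Theorem~\ref{t:B}.
\end{example}

\end{document}
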